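\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}{Question}[section]

\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\bD}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A short construction of subdivision rules from rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cannon, Floyd, and Parry, and independently Bonk and Meyer, proved
that all sufficiently high iterates of a critically finite rational
map without periodic critical points are subdivision maps of finite
subdivision rules. We give a short, self-contained proof, in which an
invariant simple closed curve appears as the fixed point of a
contraction.
\end{abstract}

\maketitle

Finite subdivision rules were introduced by Cannon, Floyd, and Parry
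\cite{fsr} in connection with Cannon's conjecture on hyperbolic
groups. They also provide finite combinatorial descriptions of
rational maps. The basic existence theorem for such descriptions is
due to Cannon, Floyd, and Parry \cite[Theorem 1]{CFP} and to Bonk and
Meyer \cite[Theorem 15.1]{BM}. Our purpose is to give a simpler proof
of it.

\begin{thm}\label{thm:main}
Let $f$ be a critically finite rational map none of whose critical
points is periodic. For every sufficiently large integer $n$, the
iterate $f^{\circ n}$ is the subdivision map of a finite subdivision
rule. The 1-skeleton of the rule can be taken to be a simple closed
curve through the postcritical set.
\end{thm}

Both of those proofs start from a curve $\alpha$ through the
postcritical set and find an isotopic curve in $f^{-n}(\alpha)$. The
isotopy turns $f^{\circ n}$ into a topological subdivision map. Most
of the work then lies in adjusting this model so that its tiles
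shrink, and in proving that it is conjugate to $f^{\circ n}$. Cannon,
Floyd, and Parry rely for this on \cite{fsr} and on the expansion
complexes of \cite{expi}. Bonk and Meyer, whose theorem covers all
expanding Thurston maps, rely on their theory of combinatorial
expansion. Related constructions were given by Farrell and Jones
\cite{FJ} for expanding maps of surfaces, and by Rees \cite{Re}, Gao,
Ha\"{\i}ssinsky, Meyer, and Zeng \cite{GHMZ}, and Cui, Gao, and Zeng
\cite{CGZ} for rational maps with nonempty Fatou set. The last of
these is close in spirit to ours: it obtains an invariant graph
directly as a limit, though still by lifting isotopies.

The proof below needs no isotopy, no model map, and no conjugacy. We
work in an orbifold universal cover, where the branches of $f^{-n}$
are globally defined contractions. Banach's theorem gives a
parametrized invariant curve. The curve is simple because any bound on
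the distance between two parameters with the same image can be halved.
This halving argument is the main new point. It rests on the fact that
two branches with a common value differ by a deck transformation.

The other ingredients have familiar sources. Lemma~\ref{lem:branches}
is a form of the standard orbifold expansion \cite[\S19]{Mi}, and the
device of doubling the orbifold weights is taken from \cite{CFP}. The
curve in Lemma~\ref{lem:approx} is laid out as in \cite{CFP}; compare
also \cite[Chapter 11]{BM} and \cite{FJ}. Contractions on spaces of
equivariant maps go back to Shub \cite{Sh} (see also \cite{Ne}), and
contractions on spaces of curves are used by Hutchinson \cite{Hu}. Both
lemmas are proved here in full.

Section~\ref{sec:fsrs} reduces the theorem to finding an invariant
curve, and Section~\ref{sec:critfin} describes the inverse branches.
The curve is constructed in Section~\ref{sec:main}.
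Section~\ref{sec:questions} contains two questions.

\section{Finite subdivision rules}\label{sec:fsrs}

We recall the definition from \cite{fsr}. A \emph{finite subdivision
rule} is given by a finite CW complex $S$, a subdivision $S'$ of $S$,
and a continuous cellular map $S'\to S$, the \emph{subdivision map},
which carries every open cell homeomorphically onto an open cell. The
complex $S$ must be the union of its closed 2-cells, called
\emph{tiles}. Each tile must have a characteristic map which is
defined on a polygon with at least three sides and is a homeomorphism
on each open cell of that polygon.

Let $P\subset\Chat$ be a finite set with at least three points, and
let $\alpha$ be a simple closed curve containing $P$. By the
Schoenflies theorem, $\alpha$ is the 1-skeleton of a cell structure
$S_\alpha$ on $\Chat$ with vertex set $P$ and two polygonal tiles. If
$q$ is a branched covering of $\Chat$ with all branch values in $P$,
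then $S_\alpha$ pulls back to a cell structure $q^{-1}(S_\alpha)$, and
$q$ maps each closed cell homeomorphically onto a closed cell. (Open
edges and open tiles are simply connected and miss $P$, and a branch
of $q^{-1}$ on one of them extends continuously to its closure. See
\cite[Chapter 5]{BM}.)

Suppose that $g$ is a rational map with critical values in $P$ such
that $g(P)\subset P$ and $g(\alpha)\subset\alpha$. Then
$P\subset g^{-1}(P)$ and $\alpha\subset g^{-1}(\alpha)$, so
$g^{-1}(S_\alpha)$ subdivides $S_\alpha$, and $g$ is the subdivision
map of a finite subdivision rule. To prove Theorem~\ref{thm:main} it
therefore suffices to show that the postcritical set has at least
three points and, for all large $n$, lies on a simple closed curve
which $f^{\circ n}$ maps into itself.

\section{Critically finite maps}\label{sec:critfin}

The \emph{postcritical set} $P$ of a rational map $f$ is the union of
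the forward orbits of its critical values. One calls $f$
\emph{critically finite} if $\deg f\ge2$ and $P$ is finite. From now
on $f$ is as in Theorem~\ref{thm:main}. We write $\deg_z f$ for the
local degree at $z$, and we often write composition as juxtaposition.

By the Riemann--Hurwitz formula, the set $f^{-1}(P)$, which contains
$P$, has exactly $(|P|-2)\deg f+2$ points. This excludes $|P|=1$. If
$|P|=2$, then $f^{-1}(P)=P$, so $f$ permutes $P$ and the critical
points are periodic. Hence $|P|\ge3$.

Set $\nu(z)=1$ for $z\notin P$, and for $z\in P$ set
\[
\nu(z)=2\operatorname{lcm}\{\deg_w f^{\circ m}: m\ge1,\
f^{\circ m}(w)=z\}.
\]
This number is finite, because an orbit passes through each critical
point at most once. The chain rule shows that
\begin{equation}\label{eq:div}
\nu(z)\deg_z f^{\circ n}\quad\text{divides}\quad\nu(f^{\circ n}(z))
\qquad(z\in\Chat,\ n\ge1).
\end{equation}
Since $\nu\ge4$ on $P$, we have $\sum_z(1-1/\nu(z))>2$. Under this
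condition the classical uniformization theorem for orbifolds
\cite[Appendix E]{Mi} provides a discrete group $\Gamma$ of conformal
automorphisms of the unit disk $\bD$ and a holomorphic branched
covering $\pi\colon\bD\to\Chat$ whose fibers are the $\Gamma$-orbits
and whose local degree at $x$ is $\nu(\pi(x))$. The stabilizer of $x$
in $\Gamma$ is thus a group of $\nu(\pi(x))$ rotations about $x$, and
it is nontrivial exactly when $\pi(x)\in P$.

We give $\bD$ the hyperbolic metric $d$ and $\Chat=\bD/\Gamma$ the
quotient metric. In either space, $N_r(A)$ denotes the open
$r$-neighborhood of $A$. Let $\cB_n$ be the set of holomorphic maps
$\psi\colon\bD\to\bD$ with
\[
f^{\circ n}\pi\psi=\pi .
\]
These are the \emph{inverse branches} of $f^{\circ n}$. The set
$\cB_n$ is closed under composition with elements of $\Gamma$ on
either side.

\begin{lemma}\label{lem:branches}
There is a constant $\lambda<1$ such that the following hold for all
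$n\ge1$.
\begin{enumerate}
\item[(a)] If $f^{\circ n}\pi(y)=\pi(x)$, then $\psi(x)=y$ for some
$\psi\in\cB_n$.
\item[(b)] If $\psi_1,\psi_2\in\cB_n$ and $\psi_1(x_1)=\psi_2(x_2)$,
then there is $\tau\in\Gamma$ with $\tau(x_2)=x_1$ and
$\psi_2=\psi_1\tau$.
\item[(c)] Every $\psi\in\cB_n$ is $\lambda^n$-Lipschitz.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=f^{\circ n}\pi$. Let $z\in\Chat$, and let $V$ be a small disk
with a coordinate $w$ centered at $z$. In suitable coordinates, $\pi$
is given by $w=u^a$ on each component $U$ of $\pi^{-1}(V)$, and $q$ is
given by $w=v^b$ on each component of $q^{-1}(V)$. By \eqref{eq:div},
each such $b$ divides $a=\nu(z)$. So the local holomorphic solutions
of $q\psi=\pi$ at points of $U$ are the restrictions of the maps
\begin{equation}\label{eq:local}
v=\zeta u^{a/b},\qquad \zeta^b=1,
\end{equation}
each of which is defined on all of $U$. Every local solution therefore
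continues along every path, and by the monodromy theorem it extends to
a member of $\cB_n$. Taking $z=\pi(x)$ gives (a).

In (b), applying $q$ gives $\pi(x_1)=\pi(x_2)$. After precomposing
$\psi_1$ with an element of $\Gamma$, we may assume that $x_1=x_2$.
In coordinates centered at this point and at its image, both maps have
the form \eqref{eq:local}. They therefore differ by a rotation
$u\mapsto\omega u$ with $\omega^{a/b}$ a $b$th root of unity. Since
$\omega^a=1$, this rotation belongs to the stabilizer of $x_1$ in
$\Gamma$. The identity theorem gives (b).

No $\psi\in\cB_1$ is an automorphism of $\bD$. Otherwise $f$ would be
a local isometry outside a finite set, and the area of $\Chat$, which
is finite and positive, would equal $\deg f$ times itself. By the
Schwarz--Pick lemma, the hyperbolic norm $\|\psi'(x)\|$ is always less
than $1$. By (a) and (b), the formula $\kappa(\psi(x))=\|\psi'(x)\|$,
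for $\psi\in\cB_1$, defines a function $\kappa$ on all of $\bD$. It is
$\Gamma$-invariant, and it is continuous because each $\psi$ is open.
Since $\bD/\Gamma$ is compact, $\kappa$ has a maximum $\lambda<1$. This
proves (c) for $n=1$. Given $\psi\in\cB_n$, by (a) some composition of
$n$ members of $\cB_1$ agrees with $\psi$ at one point, and by (b) it
differs from $\psi$ by an element of $\Gamma$. This proves (c) in
general.
\end{proof}

\section{The main theorem}\label{sec:main}

Fix a simple closed curve $\alpha\supset P$, and consider the graphs
\[
Y=\pi^{-1}(\alpha),\qquad Y_n=(f^{\circ n}\pi)^{-1}(\alpha),
\]
which are the 1-skeleta of two pullbacks of $S_\alpha$ to $\bD$. All
edges are taken to be closed. Parametrize each edge of $\alpha$ by
$[0,1]$, and pull these parametrizations back to $Y$ and $Y_n$. The
words \emph{length} and \emph{speed} will refer to these
parametrizations, so that every edge has length $1$. Distances and
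diameters still refer to the metrics of Section~\ref{sec:critfin}.

Each $\psi\in\cB_n$ maps every cell of $\pi^{-1}(S_\alpha)$
homeomorphically onto a cell of $(f^{\circ n}\pi)^{-1}(S_\alpha)$,
preserving length on edges. By Lemma~\ref{lem:branches}(a), every cell
of the latter complex arises in this way. The former complex has only
finitely many $\Gamma$-orbits of cells, so
Lemma~\ref{lem:branches}(c) shows that the tiles of $f^{-n}(S_\alpha)$
have diameter $O(\lambda^n)$.

Since $\Gamma$ is discrete and $Y/\Gamma$ is a finite graph, we can
fix $r>0$ such that
\begin{equation}\label{eq:r}
\text{disjoint cells (vertices or edges) of $Y$ are more than $6r$
apart.}
\end{equation}
A map $h\colon Y\to\bD$ is \emph{equivariant} if $h\tau=\tau h$ for
all $\tau\in\Gamma$. Our first step is to approximate $Y$ inside
$Y_n$.

\begin{lemma}\label{lem:approx}
For all sufficiently large $n$ there is a continuous equivariant
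injection $\iota\colon Y\to Y_n$ which maps each edge $E$ of $Y$, at
constant speed, onto an arc that lies in $N_{2r}(E)$ and is a union of
at least two edges of $Y_n$.
\end{lemma}

\begin{proof}
List the points of $P$ as $p_1,\dots,p_k$ in their order on $\alpha$,
with indices modulo $k$. Let $\tilde e_i$ be an edge of $Y$ over the
edge of $\alpha$ from $p_i$ to $p_{i+1}$, and put $D_i=N_r(p_i)$.
Choose a closed arc $\tilde A_i$ in the interior of $\tilde e_i$ whose
image $A_i=\pi(\tilde A_i)$ meets both $D_i$ and $D_{i+1}$. Choose
$0<\epsilon<r$ so small that the sets $N_\epsilon(A_i)$ are pairwise
disjoint and miss $P$, and $\pi$ is injective on each
$N_\epsilon(\tilde A_i)$. Let $n$ be so large that all tiles of
$f^{-n}(S_\alpha)$ have diameter less than $\epsilon$.

For $A\subset\Chat$, let $K(A)\subset N_\epsilon(A)$ be the graph
formed by the boundaries of those tiles of $f^{-n}(S_\alpha)$ which
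meet $A$. The graphs $K(A_i)$ are pairwise disjoint and miss $P$. By
\eqref{eq:r}, the graphs $K(D_i)$ are pairwise disjoint, and $K(A_i)$
meets $K(D_j)$ exactly when $j=i$ or $j=i+1$.

If $A$ is connected, then any two tiles meeting $A$ are joined by a
chain of tiles in which consecutive ones share a boundary point lying
in $A$. Taking $A=A_i$ shows that $K(A_i)$ is connected. Now take
$A=D_i\setminus\{w\}$ for any vertex $w$. This set meets the same
tiles as $D_i$, and the boundary of a tile stays connected when $w$ is
removed. Hence $K(D_i)\setminus\{w\}$ is connected, and so $K(D_i)$ is
a 2-connected graph.

Let $\beta_i$ be a shortest edge path in $K(A_i)$ from $K(D_i)$ to
$K(D_{i+1})$. It meets these two graphs only in its endpoints, which
we call $a_i$ and $b_{i+1}$. Then $p_i$, $a_i$, $b_i$ are distinct
vertices of $K(D_i)$. By Menger's theorem \cite[\S3.3]{Di}, in a
2-connected graph any vertex can be joined to any two others by two
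arcs which meet only at that vertex. Choose such arcs in $K(D_i)$ from
$p_i$ to $a_i$ and to $b_i$. Let $e_i'$ run from $p_i$ to $a_i$, then
along $\beta_i$, and then from $b_{i+1}$ to $p_{i+1}$. The arcs
$e_1',\dots,e_k'$ form a simple closed curve in $f^{-n}(\alpha)$, and
each of them has at least three edges.

Lift $\beta_i$ into $N_\epsilon(\tilde A_i)$. The initial point of the
lift lies within $2r$ of some vertex $x$ of $Y$ over $p_i$, and it
lies within $r$ of $\tilde e_i$. By \eqref{eq:r}, $x$ is an endpoint
of $\tilde e_i$. Also by \eqref{eq:r}, the disk $N_{2r}(x)$ is a
component of $\pi^{-1}(N_{2r}(p_i))$ and contains no other vertex of
$Y$. So the lift continues within this disk over the arc from $a_i$ to
$p_i$, and it arrives at $x$. The same holds at the other end. Thus
$e_i'$ lifts to an arc in $Y_n\cap N_{2r}(\tilde e_i)$ with the same
endpoints as $\tilde e_i$.

Let $\iota$ map $\tilde e_i$ onto this arc at constant speed, fixing
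its endpoints. Since $\Gamma$ permutes the edges of $Y$ freely,
$\iota$ extends to a continuous equivariant map which fixes all
vertices. It covers an injective map of $\alpha$. So if
$\iota(x)=\iota(y)$, then $y=\tau(x)$ for some $\tau\in\Gamma$, and
$\tau$ fixes $\iota(x)$. Either $\tau$ is the identity, or
$\pi\iota(x)\in P$ and $x=\iota(x)$ is a vertex. In both cases $y=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be $2r$ plus the largest diameter of an edge of $Y$. Let $n$
be so large that Lemma~\ref{lem:approx} provides a map $\iota$ and
that $\lambda^nL/(1-\lambda^n)<r$. Let $\cH$ be the space of
continuous equivariant maps $Y\to\bD$. Since $Y/\Gamma$ is compact,
the uniform distance $\rho$ is a complete metric on $\cH$. It
satisfies $\rho(\iota,\id)\le L$.

For $h\in\cH$, define $Th\colon Y\to\bD$ by
\begin{equation}\label{eq:T}
Th(x)=\psi(h(y))\quad\text{whenever }\iota(x)=\psi(y)
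\text{ with }\psi\in\cB_n,\ y\in Y.
\end{equation}
Such a pair $(\psi,y)$ exists for every $x$. By
Lemma~\ref{lem:branches}(b), any other has the form
$(\psi\tau,\tau^{-1}(y))$ with $\tau\in\Gamma$, and so gives the same
value. The map $Th$ is continuous on the $\iota$-preimage of each edge
of $Y_n$, where a single $\psi$ can be used, and hence on $Y$. It is
equivariant because $\tau\psi\in\cB_n$ for all $\tau\in\Gamma$. By
Lemma~\ref{lem:branches}(c), $T\colon\cH\to\cH$ is
$\lambda^n$-Lipschitz, so it has a fixed point $h$.

Since $T(\id)=\iota$, we have
\[
\rho(h,\iota)\le\lambda^n\rho(h,\id)\le\lambda^n(\rho(h,\iota)+L),
\]
and so $\rho(h,\iota)<r$. Thus $h(E)\subset N_{3r}(E)$ for every edge
$E$ of $Y$. By \eqref{eq:r}, disjoint edges of $Y$ have disjoint
images under $h$.

We now show that $h$ is injective. This follows once we prove, for
every integer $m\ge0$, the following statement.
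\begin{quote}
If $E_1,E_2$ are edges of $Y$ and the points $x_1\in E_1$ and
$x_2\in E_2$ satisfy $h(x_1)=h(x_2)$, then $x_1$ and $x_2$ are joined
by a path in $E_1\cup E_2$ of length at most $2^{1-m}$.
\end{quote}
The statement holds for $m=0$ because $E_1$ and $E_2$ must meet.
Assume it for $m$, and let $E_1,E_2,x_1,x_2$ be as above. For $j=1,2$,
choose an edge of $Y_n$ which contains $\iota(x_j)$ and lies in
$\iota(E_j)$. Write this edge as $\psi_j(F_j)$, with $\psi_j\in\cB_n$
and $F_j$ an edge of $Y$, and write $\iota(x_j)=\psi_j(y_j)$ with
$y_j\in F_j$. Since $Th=h$,
\[
\psi_1(h(y_1))=h(x_1)=h(x_2)=\psi_2(h(y_2)).
\]
By Lemma~\ref{lem:branches}(b), there is $\tau\in\Gamma$ with
$\psi_2=\psi_1\tau$ and $h(y_1)=\tau(h(y_2))=h(\tau(y_2))$. By the
induction hypothesis, $y_1$ and $\tau(y_2)$ are joined by a path in
$F_1\cup\tau(F_2)$ of length at most $2^{1-m}$. The map $\psi_1$
carries it to a path of the same length from $\iota(x_1)$ to
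$\iota(x_2)$ in
\[
\psi_1(F_1)\cup\psi_2(F_2)\subset\iota(E_1\cup E_2).
\]
On $E_1\cup E_2$ the map $\iota$ is an embedding which multiplies
lengths by at least $2$. Applying $\iota^{-1}$, we obtain a path from
$x_1$ to $x_2$ in $E_1\cup E_2$ of length at most $2^{-m}$. This
completes the induction.

Being injective and equivariant, $h$ descends to a continuous
injection of $\alpha=Y/\Gamma$ into $\Chat=\bD/\Gamma$. Hence
$\gamma=\pi(h(Y))$ is a simple closed curve. Each vertex of $Y$ is the
only fixed point of some rotation in $\Gamma$, so by equivariance it
is fixed by $h$. Hence $P\subset\gamma$. Finally, with $x$, $\psi$,
and $y$ as in \eqref{eq:T},
\[
f^{\circ n}\pi(h(x))=f^{\circ n}\pi\psi(h(y))=\pi(h(y))\in\gamma .
\]
So $f^{\circ n}(\gamma)\subset\gamma$. By Section~\ref{sec:fsrs},
$f^{\circ n}$ is the subdivision map of a finite subdivision rule with
complex $S_\gamma$.
\end{proof}

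Since $r$ can be taken arbitrarily small, $\gamma$ can be found in any
prescribed neighborhood of $\alpha$. The estimate for tile diameters
applies to $\gamma$ as well as to $\alpha$, so the rule has mesh
approaching $0$, as does the one in \cite{CFP}.

\section{Questions}\label{sec:questions}

Two questions from \cite{CFP} suggest further uses for the method.

\begin{quest}
Can the contraction produce an invariant graph for $f$ itself? Whether
iteration is necessary was asked in \cite{CFP}, and the existence of
such a graph is stated as a conjecture in \cite{CGZ2}. Our proof uses
the size of $n$ only to construct $\iota$ and to ensure that disjoint
edges have disjoint images under $h$.
\end{quest}

\begin{quest}
Is there an equally short proof when periodic critical points are
allowed? Cui, Gao, and Zeng \cite{CGZ} proved that high iterates then
have invariant graphs containing the postcritical set, and they showed
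that invariant simple closed curves of this kind need not exist. In
that setting the orbifold has cusps and the tiles no longer shrink, so
both of our lemmas would have to be modified.
\end{quest}

\begin{thebibliography}{99}

\bibitem{BM}
M.~Bonk and D.~Meyer, \emph{Expanding Thurston Maps}, Math. Surveys
Monogr. 225, Amer. Math. Soc., Providence, RI, 2017.

\bibitem{fsr}
J.~W.~Cannon, W.~J.~Floyd, and W.~R.~Parry, \emph{Finite subdivision
rules}, Conform. Geom. Dyn. \textbf{5} (2001), 153--196.

\bibitem{expi}
J.~W.~Cannon, W.~J.~Floyd, and W.~R.~Parry, \emph{Expansion complexes
for finite subdivision rules I}, Conform. Geom. Dyn. \textbf{10}
(2006), 63--99.

\bibitem{CFP}
J.~W.~Cannon, W.~J.~Floyd, and W.~R.~Parry, \emph{Constructing
subdivision rules from rational maps}, Conform. Geom. Dyn. \textbf{11}
(2007), 128--136; arXiv:math/0703475.

\bibitem{CGZ}
G.~Cui, Y.~Gao, and J.~Zeng, \emph{Invariant graphs of rational maps},
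arXiv:1907.02870.

\bibitem{CGZ2}
G.~Cui, Y.~Gao, and J.~Zeng, \emph{Invariant graphs in Julia sets and
decompositions of rational maps}, arXiv:2408.12371.

\bibitem{Di}
R.~Diestel, \emph{Graph Theory}, 5th ed., Grad. Texts in Math. 173,
Springer, Berlin, 2017.

\bibitem{FJ}
F.~T.~Farrell and L.~E.~Jones, \emph{Markov cell structures for
expanding maps in dimension two}, Trans. Amer. Math. Soc. \textbf{255}
(1979), 315--327.

\bibitem{GHMZ}
Y.~Gao, P.~Ha\"{\i}ssinsky, D.~Meyer, and J.~Zeng, \emph{Invariant
Jordan curves of Sierpi\'nski carpet rational maps}, arXiv:1511.02457.

\bibitem{Hu}
J.~E.~Hutchinson, \emph{Fractals and self similarity}, Indiana Univ.
Math. J. \textbf{30} (1981), 713--747.

\bibitem{Mi}
J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Ann. of
Math. Stud. 160, Princeton Univ. Press, Princeton, NJ, 2006.

\bibitem{Ne}
V.~Nekrashevych, \emph{Combinatorial models of expanding dynamical
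systems}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 938--985.

\bibitem{Re}
M.~Rees, \emph{Persistent Markov partitions for rational maps},
arXiv:1306.6166.

\bibitem{Sh}
M.~Shub, \emph{Endomorphisms of compact differentiable manifolds},
Amer. J. Math. \textbf{91} (1969), 175--199.

\end{thebibliography}
\end{document}
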